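\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\pOpe{{\bf pOpe}}
\def\pOpei{{\bf pOpe}_\iota}
\def\cA{{\cal A}}
\def\up{\uparrow}
\def\dn{\downarrow}
\def\cat{{\rm cat}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{$\Box$\vskip 2mm}

\begin{document}

\title{\bf\Large Positive Opetopes are the Smallest Cells\\ that Model Homotopy Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that positive opetopes are at least as economical as cells of any other shape. Every regular CW complex $X$ is a homotopy retract of a regular CW complex built from positive opetopes, each of which has, in every dimension, no more faces than one and the same cell of $X$.

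This determines how small the shapes in a test category of cells can be. Every $n$-dimensional homotopy type is represented by a complex of positive opetopes with at most $n^2+n+1$ faces each, against $2^{n+1}-1$ for simplices and $3^n$ for cubes. No other cells do better: a presheaf representing the $n$-torus must use a shape with at least $n^2+n+1$ faces. It also follows that the arities of the opetopic cells needed to dominate a space are invariants that can be defined without opetopes. The first of them is the Lusternik--Schnirelmann category.
\end{abstract}

\tableofcontents

\section{Introduction}

Grothendieck's theory of test categories \cite{Gr}, \cite{Mlt} tells us when presheaves on a small category of shapes can replace CW complexes. Many shapes are known to qualify: simplices, cubes, the objects of Joyal's category $\Theta$ \cite{CM}, trees \cite{ACM}, and the atoms of \cite{CH}. The theory treats them all as equally good. It does not say how complicated the shapes have to be.

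Opetopes were proposed by Baez and Dolan \cite{BD} as the shapes of many-to-one cells in a higher category. Zawadowski studied the positive ones, in which no cell has an empty domain \cite{Z1}, and proved that with contractions as morphisms they form a test category $\pOpei$ \cite{Z2}. Thus opetopes can do the work of simplices. We ask whether they do it better. We measure a shape by the number of its faces in each dimension, that is, by the amount of data on which a cell of that shape depends.

Our main result is that no shapes do it better than positive opetopes, and that this holds for each space separately. Given any regular CW complex $X$, we construct a regular CW complex $Z$ of positive opetopes which has $X$ as a homotopy retract. For every cell $c$ of $Z$ there is a cell of $X$ with at least as many $k$-faces as $c$, for all $k$ at once (Theorem \ref{thm-main}). If $X$ is simplicial, then $Z$ is homotopy equivalent to $X$.

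We draw two consequences. First, we find the exact size of the shapes needed for $n$-dimensional homotopy types. They must have
\[ n+1,\quad 2n-1,\quad 2n-3,\quad\ldots,\quad 3,\quad 1 \]
faces in dimensions $0,1,2,\ldots,n-1,n$, and positive opetopes of this size suffice (Theorem \ref{thm-sharp}). The total is $n^2+n+1$, so opetopes are optimal, while simplices and cubes are exponentially too large. Second, the arity of opetopic cells has a meaning independent of opetopes. In dimension two it is the Lusternik--Schnirelmann category (Theorem \ref{thm-LS}).

Two things are not proved here. We do not know whether `retract' can be replaced by `equivalence' for an arbitrary $X$. Also, the bound $n^2+n+1$ depends on the dimension of the space. We do not know whether some test category of cells has $k$-dimensional shapes of size polynomial in $k$; no category of opetopes has this property.

Here is the plan. Section \ref{sec-prelim} recalls regular complexes, test categories and positive opetopes, and outlines the argument. The work is done in sections \ref{sec-insertions} and \ref{sec-complex}. In the former we describe all the ways of inserting a unary node into an opetope and arrange them in a path. In the latter we construct $Z$ and use these paths to prove the main theorem. Section \ref{sec-size} contains the lower bound and the consequences.

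The closest earlier work is \cite{Z2}. There the cylinder on an opetope is divided into opetopes indexed by flags, a notion going back to Palm \cite{Palm}, and the flags are arranged in a linear order. Our insertions are the analogues of those opetopes for flags starting in an arbitrary dimension, and Lemma \ref{lem-path} adapts the description of successor flags in \cite[\S3.4]{Z2}. For the torus, the upper bound $n^2+n+1$ could also be read off by iterating that cylinder. Lower bounds on the \emph{number} of cells in a triangulation have a long history, see \cite{BL}, \cite{GMP}. We know of no earlier determination of the least \emph{size} of the cells. The only facts about opetopes that we quote rather than prove are collected in section \ref{sec-opetopes}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Regular complexes}

A {\em regular complex} is a CW complex in which the closure of every cell is a ball having that cell as its interior. We do not distinguish a cell from its closure. We write $\tau\leq\sigma$ if $\tau$ is a face of $\sigma$, and we count $\sigma$ among its own faces. Faces of codimension one are {\em facets}.

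\begin{enumerate}
\item $\sigma^{(k)}$ is the $k$-skeleton of $\sigma$. It equals $\sigma$ for $k\geq\dim\sigma$, and it is always $(k-1)$-connected.
\item $f_k(\sigma)$ is the number of $k$-faces of $\sigma$.
\item $z_k(\sigma)$ is the dimension of the space of reduced cellular $k$-cycles of $\sigma$ modulo $2$, and $z_{-1}(\sigma)=1$. Since $\sigma$ is acyclic,
\begin{equation}\label{eq-fz}
f_k(\sigma)=z_{k-1}(\sigma)+z_k(\sigma)\qquad (k\geq 0).
\end{equation}
\item A {\em chain} is a non-empty set of cells linearly ordered by $\leq$. The chains are the simplices of the barycentric subdivision, which we identify with the complex as a space.
\item A space $Y$ is a {\em homotopy retract} of $X$ if there are maps $Y\to X\to Y$ whose composite is homotopic to the identity.
\end{enumerate}

We shall use the {\em carrier lemma}, which follows by induction on skeleta. Suppose that to each cell of a regular complex we assign a contractible subcomplex of a CW complex, monotonically in the cell. Then there is a map sending each cell into its subcomplex, and any two such maps are homotopic.

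\begin{lemma}\label{lem-chain}
Let $\tau_0<\dots<\tau_r\leq\sigma$ be cells with pairwise different $k$-skeleta. Then $z_k(\sigma)\geq r-k$.
\end{lemma}

\pf Let $k\leq i<r$. Then $\dim\tau_{i+1}>k$. So every face of $\tau_{i+1}$ of dimension at most $k$ lies in a $k$-face, and every $k$-face lies in a $(k+1)$-face. As the skeleta differ, some $k$-face $e$ of $\tau_{i+1}$ is not in $\tau_i$. The boundary of a $(k+1)$-face containing $e$ is a $k$-cycle of $\tau_{i+1}$ which is not in $\tau_i$. Hence $z_k(\tau_{i+1})>z_k(\tau_i)$ for $r-k$ values of $i$. \epf

\subsection{Test categories and categories of cells}

A presheaf $F$ on a small category $\cA$ {\em represents} the homotopy type of the nerve of its category of elements $\int F$. If $\cA$ is a test category, or only a weak test category, then every homotopy type is represented by a presheaf on $\cA$, see \cite{Mlt}. We need nothing else about test categories.

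A {\em category of cells} is a small category $\cA$ with a functor $a\mapsto|a|$ to posets such that
\begin{enumerate}
\item $|a|$ is the poset of faces of a cell of a regular complex;
\item the map induced by a morphism sends the set of faces of any $x$ onto the set of faces of the image of $x$;
\item the morphisms $v\to a$ such that $|v|$ is a point correspond bijectively, through their images, to the vertices of $|a|$.
\end{enumerate}
Degeneracies and automorphisms are allowed. Examples are $\Delta$, the category of cubes with or without connections, the category $\pOpe$ of positive opetopes with face maps, and $\pOpei$, see \cite[\S2.8]{Z2}. The face poset of a regular complex $X$ is another example, and its terminal presheaf represents $X$.

\subsection{Sketch of the proof}

An opetope is a sequence of trees. The number $z_k$ counts the nodes of the $k$-th tree, and it is controlled by the number of unary nodes in the trees up to the $k$-th.

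Given a regular complex $X$, we label the $k$-faces of an opetope by $k$-skeleta of cells of $X$. The labels increase along a linear order on the faces, and they must change across every unary node. Each unary node is then paid for by a strict inclusion of skeleta, and Lemma \ref{lem-chain} bounds the size of the opetope. The labelled opetopes are the cells of $Z$.

Those whose labels come from a chain $S$ form a subcomplex $Z(S)$. The main point is that $Z(S)$ is contractible. To prove this we forget the largest element of $S$ and show that the cells lying over a given cell form a path. The carrier lemma then gives a map $X\to Z$, and the connectivity of skeleta gives a retraction.

\subsection{Positive opetopes}\label{sec-opetopes}

A {\em tree} is a finite rooted tree made of edges and nodes. Each node has one output edge, drawn below it, and a non-empty set of input edges, drawn above it. An edge with no node above it is a {\em leaf}, and the edge with no node below it is the {\em root}. The {\em trivial} tree has one edge and no nodes. A node is {\em unary} or {\em binary} if it has one or two inputs. A {\em subtree} is a non-empty connected set of nodes. It has inputs and an output, and these determine it.

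A {\em positive opetope} $P$ of dimension $n$, or an {\em opetope} for short, is a sequence of trees $T_0,\dots,T_n$ such that
\begin{enumerate}
\item $T_0$ has one leaf, and $T_n$ is trivial;
\item for $k<n$, the nodes of $T_k$ are the leaves of $T_{k+1}$;
\item for $k<n$ and every edge $p$ of $T_{k+1}$, the set $[p]$ of leaves at or above $p$ is a subtree of $T_k$.
\end{enumerate}
The edges of $T_k$ are the {\em $k$-faces} of $P$. The set $\delta(p)$ of {\em inputs} and the {\em target} $\gamma(p)$ of a face $p$ are the inputs and the output of $[p]$. A face is {\em unary} if it has one input; all $1$-faces are unary. The nodes of $T_k$ are exactly the $(k+1)$-faces that are not targets.

This is the description by zoom complexes \cite{KJBM}; for the positive case and the comparison with \cite{Z1} see \cite{Z3}. We use two standard facts.

\begin{enumerate}
\item[(O1)] The faces obtained from an $m$-face $g$ by iterating $\gamma$ and $\delta$ form an opetope $P[g]$, with the same $\gamma$ and $\delta$. Let $g_i$ be the iterated target of $g$ of dimension $i$. For $k\leq m-2$, the nodes of the $k$-th tree of $P[g]$ are the elements of $\delta(g_{k+2})$. See \cite{Z1} and \cite[\S3.1]{Z2}.
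\item[(O2)] The faces of an opetope are the faces of a cell of a regular complex, the facets of $p$ being $\gamma(p)$ and the elements of $\delta(p)$. See \cite[\S9.4 and Chapter 10]{H}.
\end{enumerate}

An {\em opetopic complex} is a graded set with operations $\gamma$ and $\delta$ in which every element generates an opetope. By (O2) it is a regular complex. It is also a presheaf on $\pOpe$, whose category of elements is the face poset.

The same homotopy type is represented by a presheaf on $\pOpei$ generated by the same cells. Its elements of shape $R$ are the pairs $(c,h)$, where $c$ is a cell and $h$ is a contraction from $R$ onto $c$. Restriction is defined by factoring a contraction through its image. The functor $(c,h)\mapsto c$ is left adjoint to the inclusion of the face poset in the category of elements, so the two nerves are homotopy equivalent.

\begin{lemma}\label{lem-count}
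Let $P$ be an opetope, and let $u_k$ be the number of unary nodes of $T_k$. For $k\leq\dim P$, the tree $T_k$ has $z_k(P)$ nodes, and
\[ z_k(P)\leq u_0+\dots+u_k-k. \]
\end{lemma}

\pf The number of edges of a tree is the number of leaves plus the number of nodes. So the numbers of nodes satisfy the recursion (\ref{eq-fz}), and they are the $z_k(P)$. We have $z_0(P)=u_0$. A tree with $L$ leaves has at most $L-1$ nodes that are not unary, so $z_k(P)\leq z_{k-1}(P)-1+u_k$. \epf

\subsection{The linear order on faces}

We define an order $\prec$ on the faces of an opetope. Faces of smaller dimension come first. For $0$-faces, $x\prec y$ if $x$ is above $y$ in $T_0$. For $k$-faces with $k>0$, we put $x\prec y$ if
\begin{enumerate}
\item $\gamma(x)\prec\gamma(y)$, or
\item $\gamma(x)=\gamma(y)$ and $x$ is above $y$ in $T_k$.
\end{enumerate}

\begin{lemma}\label{lem-order}
\begin{enumerate}
\item The order $\prec$ is linear. On $k$-faces it depends only on $T_0,\dots,T_k$.
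\item Its restriction to $P[g]$ is the order of $P[g]$.
\item The output of a unary node is the immediate successor of its input.
\end{enumerate}
\end{lemma}

\pf Ad 1. If $\gamma(x)=\gamma(y)$, then $[x]$ and $[y]$ both contain the node above this edge. So $x$ and $y$ lie on the path from one leaf to the root.

Ad 2. The inputs of any face lie above its target. So if $x$ is above $y$ in a tree of $P[g]$, the same holds in $P$. By induction on dimension, the linear order of $P[g]$ is contained in that of $P$.

Ad 3. If $x$ and $y$ are the input and the output, no edge lies between them. In positive dimension we also have $[x]=[y]$, and hence $\gamma(x)=\gamma(y)$. \epf

In particular, there is at most one isomorphism between two opetopes.

\section{Insertions}\label{sec-insertions}

In this section $Q$ is an opetope of dimension $n$, and $q_k$ is the root of its tree $T_k$. Thus $q_k=\gamma(q_{k+1})$, and $\delta(q_{k+1})$ is the set of leaves of $T_k$.

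\subsection{Flags and sections}

Let $x$ be a $k$-face, $k<n$. It has an upper and a lower side in $T_k$, and there is a node on at least one of them. For each side take the following edge of $T_{k+1}$: the node on that side, regarded as a leaf, or the root $q_{k+1}$ if there is no such node. Let $\Pi(x)$ be the path in $T_{k+1}$ that has these two edges as its {\em end edges}. They coincide only when $k+1=n$.

The edges of $\Pi(x)$ are exactly the faces having $x$ as an input or as the target; they form the pencil over $x$ of \cite{Z2}. Every node adjacent to an edge of $\Pi(x)$ lies on $\Pi(x)$.

An {\em insertion} into $Q$ at an $l$-face $x_l$ is the result of the following procedure. Put a new unary node $b_l$ on the edge $x_l$. It divides $x_l$ into an upper half $x_l^\up$ and a lower half $x_l^\dn$. Suppose that a new node $b_k$ has just been put on an edge $x_k$ of $T_k$. We must make $b_k$ a leaf of the next tree.
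\begin{enumerate}
\item If $k=n$, add a trivial tree $T_{n+1}$ with the edge $b_n$, and stop.
\item If $k<n$, we may choose a node $a$ on $\Pi(x_k)$, make $b_k$ an additional input of $a$, and stop.
\item If $k<n$, we may instead choose an edge $x_{k+1}$ of $\Pi(x_k)$, put on it a new binary node $b_{k+1}$ with inputs $x_{k+1}^\up$ and $b_k$ and output $x_{k+1}^\dn$, and continue.
\end{enumerate}
When a leaf is divided, its upper half remains the same leaf. If we stop by rule 1, the insertion has dimension $n+1$; we call it a {\em flag} and denote it by $[x_l,\dots,x_n]$. If we stop by rule 2, it has dimension $n$; we call it a {\em section} and denote it by $[x_l,\dots,x_k;a]$.

\begin{lemma}\label{lem-insertion}
\begin{enumerate}
\item Every insertion is an opetope. Its faces of dimension at most $l$ are ordered as in $Q$, with $x_l$ replaced by $x_l^\up\prec x_l^\dn$.
\item Let $P$ be an opetope with a unary node $b$ in $T_l$ and no unary nodes in the later trees. Then $P$ is, in exactly one way, an insertion with $b_l=b$ into an opetope that has no unary nodes in the trees after $T_l$.
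\end{enumerate}
\end{lemma}

\pf Ad 1. Attach the leaf $b_k$ at any place in $T_{k+1}$, either at a node or at a new node on an edge. This adds $b_k$ to the sets $[p]$ for the edges $p$ below that place, and to no others. These sets are subtrees of the new $T_k$ if and only if every $[p]$ that receives $b_k$ contains a node adjacent to $x_k$, and no other $[p]$ contains two such nodes. This holds exactly when the place lies on $\Pi(x_k)$. The statement about the order follows from Lemma \ref{lem-order}.

Ad 2. We reverse the procedure. Erase $b_l=b$, joining its two edges. When $b_k$ has been erased from $T_k$, remove the leaf $b_k$ from $T_{k+1}$. If it was the only edge, discard $T_{k+1}$ and stop. Otherwise it was an input of a node with at least two inputs. If that node had three or more inputs, stop. If it had two, call it $b_{k+1}$, erase it, and continue.

Each remaining set $[p]$ loses at most an erased node, and is still a subtree. So we obtain an opetope with no unary nodes after $T_l$. By the criterion in 1, $P$ is an insertion into it. Conversely, applied to an insertion into an opetope with no unary nodes after $T_l$, these steps recover that opetope and all the choices made. \epf

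\subsection{The facets of a flag}

The top face $b_n$ of a flag $F=[x_l,\dots,x_n]$ has the facets $x_n^\up$ and $x_n^\dn$, and also $b_{n-1}$ if $n>l$. We call the opetopes generated by the first two the {\em horizontal facets} of $F$.

Let $Q^\up$ and $Q^\dn$ be the copies of $Q$ in which $x_l$ is renamed $x_l^\up$ and $x_l^\dn$, respectively. In the next two lemmas, opetopes are identified along isomorphisms that preserve the names of the faces of dimension at most $l$. If $x_j$ is a leaf of $T_j$, we put
\[
G_j(F)=\left\{\begin{array}{ll}
[x_l,\dots,x_{j-2};x_j] & \mbox{if } j\geq l+2,\\
Q^\up & \mbox{if } j=l+1 \mbox{ and } x_l\in\delta(x_{l+1}),\\
Q^\dn & \mbox{if } j=l+1 \mbox{ and } x_l=\gamma(x_{l+1}),\\
Q^\dn & \mbox{if } j=l.
\end{array}\right.
\]

\begin{lemma}\label{lem-facets}
The facet $x_n^\dn$ of $F$ is $G_n(F)$. The facet $x_n^\up$ is $G_j(F)$, where $j$ is the largest index with $x_j\neq q_j$; if there is no such index, it is $Q^\up$.
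\end{lemma}

\pf This is clear for $n=l$, so let $n>l$. By (O1) we can read the trees of a facet $g$ off its iterated targets $g_i$.

Let $g=x_n^\dn$, and put $j=n$. Each $g_i$ is the root of the $i$-th tree of $F$. So $g$ has the same trees as $F$ in dimensions up to $n-2$. In dimension $n-1$ the two nodes $x_n$ and $b_{n-1}$ are merged.

Let $g=x_n^\up$, and let $j$ be as in the statement. For $i>j$, the node $b_i$ sits on the root of $T_i$. By downward induction, $g_i=x_i^\up$ for these $i$, and $[g_i]$ consists of the old nodes of $T_{i-1}$. The face $x_j$ belongs to $\delta(q_{j+1})$, so $b_j$ sits on a leaf. Hence $g_j$ is the root of the $j$-th tree of $F$, and $\delta(g_{j+1})$ consists of the old leaves of $T_j$, with $x_j^\dn$ in place of $x_j$. If $j>l$, the subtree $[x_j^\dn]$ consists of $x_j$ and $b_{j-1}$.

In both cases the $k$-th tree of $g$ is therefore obtained from that of $F$ as follows.
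\begin{enumerate}
\item For $k\geq j$, cut off $b_k$. This gives back the tree $T_k$ of $Q$.
\item For $k=j-1\geq l$, merge $b_{j-1}$ into the adjacent node $x_j$.
\item For all other $k$, change nothing.
\end{enumerate}
If $j\geq l+2$, the merged node is $x_j$ with the additional input $b_{j-2}$. If $j=l+1$, the merge suppresses the half of $x_l$ lying between $b_l$ and $x_{l+1}$. If $j=l$, the cut suppresses $x_l^\up$. This is $G_j(F)$ in each case. Finally, if there is no index $j$, then every $b_k$ is cut off from the root, and $x_l^\dn$ is suppressed. \epf

\subsection{The path of flags}

\begin{lemma}\label{lem-path}
The flags at $x_l$ can be listed as $F_1,\dots,F_t$, and the sections at $x_l$ as $H_1,\dots,H_{t-1}$, so that the horizontal facets of $F_i$ are $H_{i-1}$ and $H_i$, where $H_0=Q^\up$ and $H_t=Q^\dn$.
\end{lemma}

\pf If $l\geq n-1$, there is one flag and there are no sections. By Lemma \ref{lem-facets}, the horizontal facets of this flag are $Q^\up$ and $Q^\dn$. So let $l<n-1$.

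By Lemma \ref{lem-facets}, a section $[x_l,\dots,x_k;a]$ is a horizontal facet of exactly two flags. They are
\[ [x_l,\dots,x_k,e,a,q_{k+3},\dots,q_n], \]
where $e$ is one of the two edges of $\Pi(x_k)$ adjacent to $a$. We say that the section {\em joins} these flags.

We claim that, for $l\leq k<n$, the flags and sections with a fixed beginning $x_l,\dots,x_k$ form a path, whose first and last flags are
\[ [x_l,\dots,x_k,e,q_{k+2},\dots,q_n], \]
with $e$ an end edge of $\Pi(x_k)$. We use downward induction on $k$. For $k=n-1$ there is just one flag. For $k<n-1$, write $\Pi(x_k)$ as an alternating sequence of edges and nodes
\[ e_1,a_1,e_2,\dots,a_{r-1},e_r, \]
and put $a_0=a_r=q_{k+2}$. The end edges of $\Pi(e_i)$ are $a_{i-1}$ and $a_i$. By induction, the flags and sections beginning with $x_l,\dots,x_k,e_i$ form a path, running from the flag that continues with $a_{i-1},q_{k+3},\dots$ to the flag that continues with $a_i,q_{k+3},\dots$. The sections $[x_l,\dots,x_k;a_i]$, for $0<i<r$, join these $r$ paths end to end. This proves the claim.

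Take $k=l$ and apply Lemma \ref{lem-facets} to the two extreme flags. The one belonging to the upper side of $x_l$ has the facet $Q^\dn$. Indeed, $j=l+1$ if there is a node above $x_l$, and $j=l$ if there is none. The one belonging to the lower side has the facet $Q^\up$. Indeed, $j=l+1$ if there is a node below $x_l$, and there is no index $j$ if there is none. \epf

\section{The opetopic complex of a regular complex}\label{sec-complex}

Throughout this section $X$ is a fixed regular complex.

\subsection{Labelled opetopes}

A {\em labelling} $\lambda$ of an opetope $P$ assigns a subcomplex of $X$ to each face of $P$. Let $S$ be a chain in $X$. The labelling is {\em admissible for $S$} if
\begin{enumerate}
\item there is a weakly increasing map $s:(P,\prec)\to S$ such that $\lambda(x)=s(x)^{(k)}$ for every $k$-face $x$;
\item the input and the target of every unary face have different labels.
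\end{enumerate}
The map $s$ is not part of the data, and it need not be unique. It suffices to check condition 2 for unary nodes. Indeed, if $p$ is a unary face, then $[p]$ is a row of unary nodes, and the labels increase along it.

Let $Z(S)$ be the set of isomorphism classes of labelled opetopes admissible for $S$, and let
\[ Z=\bigcup_S Z(S). \]
By Lemma \ref{lem-order}.2, an admissible labelling restricts to an admissible labelling of each face. So $Z(S)$ and $Z$ carry operations $\gamma$ and $\delta$. Clearly $Z(S')\subseteq Z(S)$ if $S'\subseteq S$.

\begin{lemma}
$Z$ is an opetopic complex, and each $Z(S)$ is a subcomplex.
\end{lemma}

\pf We must show that different faces of an admissible $(P,\lambda)$ generate non-isomorphic labelled opetopes. Suppose that $x\neq y$ is a counterexample of least dimension $k$. By minimality, the isomorphism fixes all proper faces. So, if $k>0$, the faces $x$ and $y$ have the same inputs and target, and $[x]=[y]$. Then one of them is above the other in $T_k$, and all the nodes between them are unary. The same is true if $k=0$. The labels increase strictly across these nodes, so $\lambda(x)\neq\lambda(y)$, a contradiction. \epf

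\subsection{The size of a labelled opetope}

\begin{proposition}\label{prop-size}
Let $c$ be a cell of $Z(S)$, and let $\sigma$ be the largest element of $S$. Then
\[ z_k(c)\leq z_k(\sigma)\quad\mbox{and}\quad f_k(c)\leq f_k(\sigma) \]
for all $k$. Moreover, $z_k(c)\leq\dim\sigma-k$ for $k\leq\dim c$. In particular, $Z(S)$ is finite.
\end{proposition}

\pf Let $c=(P,\lambda)$, choose $s$, and let $k\leq\dim P$. Put $r=u_0+\dots+u_k$. A unary node of $T_j$, with $j\leq k$, gives two consecutive faces $x\prec y$ such that $s(x)$ and $s(y)$ have different $j$-skeleta. Then they have different $k$-skeleta. Different nodes give different pairs. So $S$ contains cells $\tau_0<\dots<\tau_r$ with pairwise different $k$-skeleta. By Lemmas \ref{lem-count} and \ref{lem-chain},
\[ z_k(c)\leq r-k\leq z_k(\sigma). \]
Also $r\leq\dim\sigma$. For $k>\dim P$ we have $z_k(c)=0$. The bound on $f_k$ follows from (\ref{eq-fz}). \epf

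\subsection{$Z(S)$ is contractible}

\begin{proposition}\label{prop-contractible}
For every chain $S$, the complex $Z(S)$ is contractible.
\end{proposition}

\pf If $S$ has one element, no unary face is allowed. So there are no $1$-faces, and $Z(S)$ is a point.

Otherwise, let $\sigma'<\sigma$ be the two largest elements of $S$, and put $S'=S-\{\sigma\}$. We shall show that $Z(S)$ is obtained from $Z(S')$ by elementary expansions.

Let $L$ be the least $k$ with $\sigma^{(k)}\neq\sigma'^{(k)}$. For $k\geq L$, the complex $\sigma^{(k)}$ is not the $k$-skeleton of any element of $S'$. Call a $k$-face of a labelled opetope {\em new} if $k\geq L$ and its label is $\sigma^{(k)}$.

\vskip 2mm
{\em The base of a cell.} Let $c=(P,\lambda)$ be a cell of $Z(S)$. Its new faces form a final segment of $(P,\prec)$. The input and the output of a unary node are consecutive, and they cannot both be new. So at most one unary node has a new output. Call that node {\em critical} if its input is labelled by the skeleton of $\sigma'$.

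Replace $\sigma$ by $\sigma'$ in the map $s$, and change the labels accordingly. If there is no critical node, the result is a cell of $Z(S')$, and we call it the {\em base} of $c$. Note that a cell with no new faces is its own base.

Suppose that there is a critical node, in $T_l$. All faces of dimension greater than $l$ are new, so the later trees have no unary nodes. By Lemma \ref{lem-insertion}.2, $P$ is an insertion at an $l$-face $x$ of a uniquely determined opetope $Q$. After the replacement, both halves of $x$ have the label $\sigma'^{(l)}$. Give $Q$ the replaced labels in dimensions up to $l$, and the skeleta of $\sigma'$ in higher dimensions. Since $Q$ has no unary nodes after $T_l$, this is a cell of $Z(S')$. We call it the {\em base} of $c$.

\vskip 2mm
{\em The cells over a base.} Let $Q$ be an $n$-cell of $Z(S')$. Its {\em tail} is the set of faces $x$ such that $\dim x\geq L$ and every face $y\succeq x$ has the label $\sigma'^{(\dim y)}$. This is a final segment, possibly empty, and no unary node has its input in the tail. The cells with base $Q$ are the following.
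\begin{enumerate}
\item $Q$ itself.
\item For each $x$ in the tail, the cell $Q_x$ obtained by making the faces $y\succeq x$ new.
\item For each $x$ in the tail, all insertions into $Q$ at $x$. The faces up to $x^\up$ keep their labels, and the faces from $x^\dn$ on are new.
\end{enumerate}
The description of the base shows that there are no others. These labellings are admissible for $S$. For condition 1, take a map $s$ for $Q$ and use the value $\sigma$ on the new faces. For condition 2, the only additional unary node is the critical one, and no unary node has a new input. The listed cells are pairwise different, by the uniqueness in Lemma \ref{lem-insertion}.2.

Let $x$ be in the tail and let $x^+$ be its successor. If $x$ is the top face, read $Q_{x^+}$ as $Q$. With the labels inherited from a flag at $x$, the opetope $Q^\up$ is $Q_{x^+}$, and $Q^\dn$ is $Q_x$. So Lemma \ref{lem-path} arranges the insertions at $x$ in a path from $Q_{x^+}$ to $Q_x$. We concatenate these paths, going through the tail from its last face to its first. This lists all cells with base $Q$ as
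\[ Q=H_0,\ F_1,\ H_1,\ \dots,\ F_t,\ H_t, \]
where the $H_i$ have dimension $n$, and $F_i$ is a flag with horizontal facets $H_{i-1}$ and $H_i$.

A flag at an $l$-face with $l<n$ has one more facet, $b_{n-1}$. The faces $b_l,\dots,b_{n-1}$ are not targets, so they are nodes of the opetope generated by $b_{n-1}$. There $b_l$ is critical, and each later $b_k$ is binary with the input $b_{k-1}$. The procedure of Lemma \ref{lem-insertion}.2 erases all of them. So the base of this facet has dimension $n-1$.

\vskip 2mm
{\em The expansions.} Let $Z_n$ consist of $Z(S')$ and all cells whose base has dimension at most $n$. Such a cell has dimension at most $n+1$, and $Z_n$ contains every cell of dimension at most $n$. Hence $Z_n$ is a subcomplex. We have $Z_{-1}=Z(S')$, and $Z_n=Z(S)$ for large $n$.

To pass from $Z_{n-1}$ to $Z_n$, take each $n$-cell $Q$ of $Z(S')$ and adjoin the pairs
\[ (H_1,F_1),\ \dots,\ (H_t,F_t) \]
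in this order. When we reach $(H_i,F_i)$, the boundary of $H_i$ is present, and so are all facets of $F_i$ except $H_i$. So each step is an elementary expansion. By induction on the size of $S$, the complex $Z(S)$ is contractible. \epf

\subsection{$X$ is a retract of $Z$}

\begin{theorem}\label{thm-main}
For every regular complex $X$ there are an opetopic complex $Z$ and maps $i:X\to Z$ and $r:Z\to X$ such that
\begin{enumerate}
\item $r\circ i$ is homotopic to the identity;
\item every cell $c$ of $Z$ is sent by $r$ into a cell $\sigma$ of $X$ with
\[ f_k(c)\leq f_k(\sigma)\quad\mbox{and}\quad z_k(c)\leq z_k(\sigma)\quad\mbox{for all } k, \]
and $z_k(c)\leq\dim\sigma-k$ for $k\leq\dim c$;
\item if $X$ is finite, so is $Z$;
\item if different cells of $X$ have different sets of vertices, then $i$ is a homotopy equivalence.
\end{enumerate}
\end{theorem}

\pf Let $Z$ be the complex constructed above. By Proposition \ref{prop-contractible} and the carrier lemma, there is a map $i$ sending each simplex $S$ of the barycentric subdivision of $X$ into $Z(S)$.

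For a $k$-cell $c$ of $Z$, let $\lambda(c)$ be the label of its top face. It is the $k$-skeleton of a cell of $X$, so it is non-empty and $(k-1)$-connected. It contains the labels of all faces of $c$. By induction on skeleta we obtain a map $r$ with $r(c)\subseteq\lambda(c)$ for all $c$. In particular, $r$ sends $Z(S)$ into the largest cell of $S$.

Ad 1. Both $r\circ i$ and the identity send each simplex $S$ into the largest cell of $S$. So they are homotopic, by the carrier lemma.

Ad 2 and 3. These follow from Proposition \ref{prop-size}.

Ad 4. Every skeleton of a cell now determines that cell. So the map $s$ is determined by the labelling. Its image $S(c)$ is the least chain such that $c\in Z(S(c))$, and it is monotone in $c$. Choose a map $r':Z\to X$ sending each $c$ into the simplex $S(c)$. Then $r'\circ i$ sends each simplex $S$ into itself, and $i\circ r'$ sends each $c$ into $Z(S(c))$. The identity maps do the same. By the carrier lemma, $r'$ is a homotopy inverse of $i$. \epf

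\section{The size of cells}\label{sec-size}

\subsection{Arities and the Lusternik--Schnirelmann category}

\begin{corollary}\label{cor-arity}
Let $m_0,m_1,\ldots$ be positive integers or $\infty$. The following conditions on a space $Y$ are equivalent.
\begin{enumerate}
\item $Y$ is a homotopy retract of a regular complex in which $z_k(\sigma)\leq m_k$ for all cells $\sigma$ and all $k$.
\item $Y$ is a homotopy retract of an opetopic complex in which every $(k+2)$-cell has at most $m_k$ inputs, for all $k$.
\end{enumerate}
\end{corollary}

\pf By Lemma \ref{lem-count}, for an opetope $P$ of dimension $n$ and $k\leq n-2$, the number $z_k(P)$ is the number of inputs of the root of $T_{k+2}$. For larger $k$ it is at most $1$. So for opetopic complexes the two bounds say the same thing. Now apply Theorem \ref{thm-main}. \epf

The bound for $k=0$ is a classical invariant. Recall that $\cat(Y)\leq m$ if $Y$ is covered by $m+1$ open sets whose inclusions are null-homotopic. This property passes to homotopy retracts, see \cite{CLOT}. The next theorem may be compared with Ganea's description of $\cat$, also explained there, through retracts of the stages of the bar construction on the loop space.

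\begin{theorem}\label{thm-LS}
Let $Y$ be a connected CW complex and $m\geq 1$. The following are equivalent.
\begin{enumerate}
\item $\cat(Y)\leq m$.
\item $Y$ is a homotopy retract of a regular complex whose cells have at most $m+1$ vertices.
\item $Y$ is a homotopy retract of an opetopic complex whose $2$-cells have at most $m$ inputs.
\end{enumerate}
\end{theorem}

\pf Conditions 2 and 3 are equivalent by Corollary \ref{cor-arity}, since $f_0=z_0+1$.

Assume 2. We may take the regular complex $X$ to be connected. For $0\leq i\leq m$, let $K_i$ be the subcomplex of the barycentric subdivision spanned by the cells with exactly $i+1$ vertices. The cells in one component of $K_i$ all have the same vertices. If $v$ is one of those vertices, the component lies in the cone spanned by the cells containing $v$. So $K_i\to X$ is null-homotopic. The open stars of the $K_i$ cover $X$, and each deformation retracts onto its $K_i$. Hence $\cat(Y)\leq\cat(X)\leq m$.

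Assume 1. We may take $Y$ to be a simplicial complex. After subdivision, the closed star of each vertex lies in one of the $m+1$ open sets \cite[Theorem 35]{W}. Colour the vertices accordingly. The subcomplex spanned by the vertices of one colour has a null-homotopic inclusion. Let $X$ be obtained from $Y$ by collapsing each of these subcomplexes to a point. Up to homotopy this is the same as attaching cones on them, so $Y$ is a homotopy retract of $X$.

The complex $X$ has at most $m+1$ vertices, and it remains to see that it is regular. Its cells of positive dimension come from the simplices with at least two colours. Write such a simplex as the join of its one-coloured faces $\Delta_0,\dots,\Delta_r$. Place each $\Delta_i$ in a vector space of its own dimension, with the origin in its interior. The map
\[ \sum_i t_iy_i\ \mapsto\ \big(t_i,\ t_i(1-t_i)\,y_i\big)_{i=0}^r\qquad (y_i\in\Delta_i) \]
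collapses each $\Delta_i$ to a point and makes no other identifications. Its image is convex, because $t(1-t)$ is concave. The interior of the image corresponds to the open simplex. So the closed cell is a ball, as required. \epf

\subsection{The lower bound}

\begin{proposition}\label{prop-lower}
Let $F$ be a presheaf on a category of cells. Suppose that the $n$-torus is a homotopy retract of the nerve of $\int F$. Then $F$ has an element whose shape $a$ satisfies
\[ z_k(|a|)\geq n-k\qquad\mbox{for all } 0\leq k\leq n. \]
\end{proposition}

\pf Let $\Gamma=\mathbb{Z}^n$. The retraction to the torus $B\Gamma$ classifies a principal $\Gamma$-covering of categories $C\to\int F$. If an object $c$ of $C$ has shape $a$, the morphisms into $c$ correspond bijectively to the morphisms into $a$. So each vertex of $|a|$ gives a morphism into $c$ from an object whose shape is a point. Let $W(c)$ be the set of sources of these morphisms.

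Then $W$ is an equivariant functor from $C$ to the poset of finite non-empty sets of objects of $C$. The group $\Gamma$ acts freely on objects and has no torsion, so it acts freely on this poset. Let $E$ be the image of the nerve of $C$ in the nerve of this poset. Our covering is pulled back from $E\to E/\Gamma$. Hence the retraction factors, up to homotopy, through $E/\Gamma$.

Since $H^n(B\Gamma)\neq 0$, the dimension of $E$ is at least $n$. So there are morphisms $c_0\to\dots\to c_n$ in $C$ such that
\[ W(c_0)\subsetneq\dots\subsetneq W(c_n). \]
Let $a$ be the shape of $c_n$, and let $\tau_i$ be the face of $|a|$ onto which the shape of $c_i$ is mapped. The vertices of $\tau_i$ are the images of the vertices of that shape. So $W(c_i)$ is the set of sources of the morphisms into $c_n$ given by the vertices of $\tau_i$. It follows that $\tau_0<\dots<\tau_n$ have pairwise different sets of vertices. Then they have pairwise different $k$-skeleta for every $k$, and Lemma \ref{lem-chain} applies. \epf

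\subsection{Positive opetopes are the smallest cells}

\begin{theorem}\label{thm-sharp}
Let $n\geq 1$.
\begin{enumerate}
\item Every CW complex of dimension at most $n$ is homotopy equivalent to an opetopic complex of dimension at most $n$ whose cells satisfy
\[ f_0\leq n+1,\qquad f_k\leq 2(n-k)+1\quad (1\leq k\leq n). \]
So it is represented by presheaves on $\pOpe$ and on $\pOpei$ generated by opetopes with at most $n^2+n+1$ faces.
\item Every presheaf on a category of cells that represents the $n$-torus has an element whose shape satisfies
\[ f_0\geq n+1,\qquad f_k\geq 2(n-k)+1\quad (1\leq k\leq n). \]
In particular, every regular complex homotopy equivalent to the $n$-torus has such a cell, and every category of cells that is a weak test category has such an object.
\end{enumerate}
\end{theorem}

\pf Ad 1. The CW complex is homotopy equivalent to a simplicial complex $X$ of dimension at most $n$. By Theorem \ref{thm-main}, $X$ is homotopy equivalent to an opetopic complex of dimension at most $n$ whose cells satisfy $z_k\leq n-k$ for $0\leq k\leq n$. The bounds on $f_k$ follow from (\ref{eq-fz}), and their sum is $(n+1)+n^2$.

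Ad 2. This follows from Proposition \ref{prop-lower} and (\ref{eq-fz}). \epf

{\em Remark.} For $n=3$ the bound is $(4,5,3,1)$. It is attained by the opetope that composes two triangles to a quadrilateral. For $n=10$ the bound is $111$ faces, while the simplex has $2047$.

The price for small cells is unbounded arity. Consider a full subcategory of $\pOpe$ or $\pOpei$, closed under faces, whose presheaves represent all tori. By Proposition \ref{prop-lower} and Lemma \ref{lem-count}, it contains $k$-dimensional opetopes with arbitrarily many inputs, for every $k\geq 2$.

\end{document}
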